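# A short proof of the Sekiya–Yamaura reflection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sekiya and Yamaura proved that reflection functors give equivalences between categories of semistable modules over a preprojective algebra. They also showed that these equivalences satisfy the Coxeter relations and induce isomorphisms of moduli spaces. We give a short, self-contained proof. Stability follows from two rank–nullity identities. The braid relation follows by eliminating one variable from two linear equations, without computing the arrows of either composite.

## 1. Statement and background

Let $K$ be a field and $Q$ a finite quiver without loops. Its double $\overline Q$ has a reverse arrow $h^*$ for each arrow $h$ of $Q$. For these arrows put $h^{**}=h$, $\epsilon_h=1$ and $\epsilon_{h^*}=-1$. Paths compose from left to right. The preprojective algebra is
$$\Lambda=K\overline Q/(\rho_i: i\in Q_0),\qquad \rho_i=\sum_{s(h)=i}\epsilon_h\,hh^* .$$
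Modules are right modules, and $M_i=Me_i$. Put
$$I_i=\Lambda(1-e_i)\Lambda,\qquad \Sigma_i=\operatorname{Hom}_\Lambda(I_i,-),\qquad \Sigma_i^-=-\otimes_\Lambda I_i .$$

The Coxeter group $W$ is generated by involutions $s_i$. Its braid relations are $s_is_j=s_js_i$ if no edge of $Q$ joins $i$ and $j$, and $s_is_js_i=s_js_is_j$ if exactly one does. On $\mathbb Z^{Q_0}$, the reflection $s_i$ replaces the coordinate $\alpha_i$ by $\sum_{s(h)=i}\alpha_{t(h)}-\alpha_i$.

For $\theta\in\mathbb R^{Q_0}$ write $\theta(\alpha)=\sum\theta_i\alpha_i$, $(w\theta)(\alpha)=\theta(w^{-1}\alpha)$ and $\theta(M)=\theta(\underline{\dim}\,M)$. A finite-dimensional module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta\ge0$ on its submodules. Equivalently, $\theta(M)=0$ and $\theta\le 0$ on its quotients.

These modules form an abelian category $\mathcal S_\theta$ of finite length. Its simple objects are the *$\theta$-stable* modules, and two objects are *S-equivalent* if they have the same composition factors in $\mathcal S_\theta$ [Ki]. Let $\mathcal S_{\theta,\alpha}$ be the full subcategory of objects of dimension vector $\alpha$, and $\mathcal M_{\theta,\alpha}$ its moduli space (recalled in §6).

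Call a word $s_{i_\ell}\cdots s_{i_1}$ *admissible* for $\theta$ if $(s_{i_{r-1}}\cdots s_{i_1}\theta)_{i_r}\neq0$ for all $r$. This excludes at most $\ell$ hyperplanes of parameters. It makes precise the phrase "sufficiently general" in [SY].

**Theorem.**

**(a)** *If $\theta_i>0$, then $\Sigma_i:\mathcal S_\theta\to\mathcal S_{s_i\theta}$ and $\Sigma_i^-:\mathcal S_{s_i\theta}\to\mathcal S_\theta$ are mutually inverse equivalences.*

*Define $\mathbf s_i:\mathcal S_\theta\to\mathcal S_{s_i\theta}$ to be $\Sigma_i$ if $\theta_i>0$ and $\Sigma_i^-$ if $\theta_i<0$. Let $w=s_{i_\ell}\cdots s_{i_1}$ be an admissible word for $\theta$.*

**(b)** *The composite $\mathbf w=\mathbf s_{i_\ell}\cdots\mathbf s_{i_1}$ is an equivalence $\mathcal S_\theta\to\mathcal S_{w\theta}$. It preserves stable objects and S-equivalence, and restricts to equivalences $\mathcal S_{\theta,\alpha}\to\mathcal S_{w\theta,w\alpha}$.*

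**(c)** *All admissible words for $w$ give isomorphic functors. In particular, the $\mathbf s_i$ satisfy the Coxeter relations wherever they are defined.*

**(d)** *If $K$ is algebraically closed and $\theta$ is rational, then $\mathbf w$ induces an isomorphism $\mathcal M_{\theta,\alpha}\cong\mathcal M_{w\theta,w\alpha}$. This holds both for the moduli varieties and for the moduli schemes.*

This is the main theorem of [SY], Theorem 1.2, together with its complements, Proposition 4.7 and Corollary 5.7. We do not revisit the applications to Kleinian singularities.

### Earlier proofs

The proof in [SY] uses projective resolutions of the simple modules, the 2-Calabi–Yau property, the tilting ideals of Iyama–Reiten and Buan–Iyama–Reiten–Scott [BIRS], and derived equivalences. These tools require $Q$ to be non-Dynkin. Reflection isomorphisms of quiver varieties go back to Nakajima [Na], Lusztig [Lu] and Maffei [Ma].

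The most elementary route I know in the literature combines the following pieces.

- Baumann and Kamnitzer [BK, §2] construct kernel and cokernel functors by hand and verify that they are adjoint. They deduce the equivalence expressed by Corollary 2 below.
- These functors are identified with $\Sigma_i$ and $\Sigma_i^-$ in [BKT, §5] and [CK, Theorem 1.2].
- Stability can be checked directly on subrepresentations. This is done in related settings by Yamakawa [Ya], Labardini-Fragoso–Mou [LM] and Neguţ [Ne].
- For the braid relation, [BK, §2.3] gives a sketch which states the outcome of computing both triple composites: two kernels and six block matrices. Crawley-Boevey and Kimura [CK, Theorem 1.3] prove the relation, also for deformed algebras. Maffei proves its geometric form by comparing two composite correspondences.
- Karmazyn [Ka] corrects the moduli functor of [SY] and obtains isomorphisms of schemes from corepresentability.

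### What is new

The contribution is the proof. It uses no Ext, Tor, Calabi–Yau duality or tilting theory, and it treats all $Q$ alike. It also removes work from the elementary route in three places.

1. **The braid computation is reduced to one substitution.** This is the main simplification. We compute one vector space of a *double* composite. That formula gives all four new spaces of the two triple composites. A general argument then shows that the arrows agree, so none of the six matrices is needed.
2. **No module or submodule is built by hand for (a).** Starting from Hom and tensor makes the module axioms, the adjunction and the one-sided exactness automatic. Stability then takes one line in each direction. We apply the left exact functor to submodules and the right exact functor to quotients. The opposite choice is what produces the Tor and Ext terms in [SY].
3. **Only positive signs need to be considered in (c).** This replaces the ten sign cases listed in [SY].

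The kernel and cokernel descriptions, and the two kernels appearing in §4, are those of [BK]. Elimination of intermediate spaces also occurs in [Ma]. Testing submodules on one side and quotients on the other occurs in [LM]. The argument of §6 is the standard one, as in [Ka].

Beyond basic algebra, we quote only the word property of Coxeter groups, for (c), and the existence of King's quotient, for (d).

## 2. The two functors

For any module $M$, not necessarily finite-dimensional, put $\widetilde M_i=\bigoplus_{s(h)=i}M_{t(h)}$ and define
$$\mathrm{out}_i:M_i\to\widetilde M_i,\quad m\mapsto(mh)_h,\qquad\qquad \mathrm{in}_i:\widetilde M_i\to M_i,\quad (m_h)_h\mapsto\sum\epsilon_h\,m_hh^* .$$

**Lemma 1.**

(i) *The natural maps $\Sigma_i^-M\to M\to\Sigma_iM$ are isomorphisms at every vertex $k\ne i$. We use them as identifications. Thus neither functor changes the action of a path whose two endpoints differ from $i$, even if the path passes through $i$.*

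(ii) *The following sequences are exact:*
$$0\to(\Sigma_iM)_i\xrightarrow{\mathrm{out}_i}\widetilde M_i\xrightarrow{\mathrm{in}_i}M_i,\qquad\qquad M_i\xrightarrow{\mathrm{out}_i}\widetilde M_i\xrightarrow{\mathrm{in}_i}(\Sigma_i^-M)_i\to0 .$$

*Proof.* Since there are no loops, $I_i$ is spanned by all paths other than $e_i$. Hence $e_kI_i=e_k\Lambda$ and $I_ie_k=\Lambda e_k$ for $k\neq i$. The natural maps are module homomorphisms induced by $I_i\subset\Lambda$, so (i) follows.

Write $\Lambda=P/\mathfrak r$ with $P=K\overline Q$. The nontrivial paths starting at $i$ span $\bigoplus_{s(h)=i}hP$, and $e_i\mathfrak r=\rho_iP+\sum_{s(h)=i}h\mathfrak r$. So the right $\Lambda$-module $e_iI_i$ is presented by generators $h$, one at each vertex $t(h)$, and the single relation $\sum\epsilon_h\,h\cdot h^*=0$. Applying $\operatorname{Hom}_\Lambda(-,M)$ gives the first sequence.

Symmetrically, the left module $I_ie_i$ is presented by the generators $\epsilon_hh^*$ and the single relation $\sum h\cdot\epsilon_hh^*=0$. Applying $M\otimes_\Lambda-$ gives the second sequence. ∎

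**Corollary 2.** *The counit $\Sigma_i^-\Sigma_iM\to M$ of the Hom–tensor adjunction is an isomorphism if $\mathrm{in}_i$ is surjective for $M$. The unit $N\to\Sigma_i\Sigma_i^-N$ is an isomorphism if $\mathrm{out}_i$ is injective for $N$.*

*Proof.* Both maps are the identity away from $i$ and commute with $\mathrm{in}_i$ and $\mathrm{out}_i$. By Lemma 1(ii), at $i$ they are therefore the canonical maps $\widetilde M_i/\ker\mathrm{in}_i\to M_i$ and $N_i\to\operatorname{im}\mathrm{out}_i$. ∎

## 3. Proof of (a) and (b)

Let $\theta_i>0$ and $\theta'=s_i\theta$, so that $\theta'_i=-\theta_i$. For finite-dimensional $X$ and $Y$, let $p$ be the dimension of $\operatorname{coker}\mathrm{in}_i$ for $X$, and $q$ that of $\ker\mathrm{out}_i$ for $Y$. Lemma 1 and rank–nullity give
$$\underline{\dim}\,\Sigma_iX=s_i\,\underline{\dim}\,X+p\,\mathbf e_i,\qquad \underline{\dim}\,\Sigma_i^-Y=s_i\,\underline{\dim}\,Y+q\,\mathbf e_i, \tag{1}$$
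where $\mathbf e_i$ is the $i$th coordinate vector. Consequently
$$\theta'(\Sigma_iX)\le\theta(X),\qquad \theta'(Y)\le\theta(\Sigma_i^-Y). \tag{2}$$

Let $M\in\mathcal S_\theta$. The cokernel of $\mathrm{in}_i$ is a quotient module concentrated at $i$, so it vanishes because $\theta_i>0$. Thus $\Sigma_i^-\Sigma_iM\cong M$ by Corollary 2, and $\theta'(\Sigma_iM)=0$ by (1). If $Y$ is a quotient of $\Sigma_iM$, then $\Sigma_i^-Y$ is a quotient of $M$, by right exactness. So (2) gives
$$\theta'(Y)\le\theta(\Sigma_i^-Y)\le0 .$$
Hence $\Sigma_iM\in\mathcal S_{\theta'}$.

Let $N\in\mathcal S_{\theta'}$. The kernel of $\mathrm{out}_i$ is a submodule concentrated at $i$, so it vanishes because $\theta'_i<0$. Thus $\Sigma_i\Sigma_i^-N\cong N$ and $\theta(\Sigma_i^-N)=0$. If $X$ is a submodule of $\Sigma_i^-N$, then $\Sigma_iX$ is a submodule of $N$, by left exactness. So (2) gives
$$\theta(X)\ge\theta'(\Sigma_iX)\ge0 .$$
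Hence $\Sigma_i^-N\in\mathcal S_\theta$. This proves (a).

We saw that $p=0$ on $\mathcal S_\theta$ and $q=0$ on $\mathcal S_{\theta'}$. By (1), $\mathbf s_i$ therefore acts on dimension vectors by $s_i$. Any equivalence of abelian categories preserves simple objects and composition series. This proves (b). ∎

## 4. The braid relations

**Proposition 3.** *Let $i\ne j$. On the category of all modules, $\Sigma_i\Sigma_j\Sigma_i\cong\Sigma_j\Sigma_i\Sigma_j$ if exactly one edge joins $i$ and $j$, and $\Sigma_i\Sigma_j\cong\Sigma_j\Sigma_i$ if none does.*

*Proof.* Fix a module $M$, and call the vertices other than $i,j$ *outer*. By Lemma 1(i), all modules obtained from $M$ by applying $\Sigma_i$ and $\Sigma_j$ have the same spaces at outer vertices. Paths between outer vertices act in the same way on all of them.

Suppose first that $c:i\to j$ and $c^*:j\to i$ are the only arrows between $i$ and $j$. Put $\epsilon=\epsilon_c$. For any of our modules $N$, write $\widetilde N_i=A\oplus N_j$ and $\widetilde N_j=B\oplus N_i$, where $A$ and $B$ collect the outer summands. Name the outer components of the structure maps by
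$$\begin{aligned}
\mathrm{out}_i(x)&=(a(x),\,xc), &\qquad \mathrm{in}_i(u,y)&=a'(u)+\epsilon\,yc^*,\\
\mathrm{out}_j(y)&=(b(y),\,yc^*), & \mathrm{in}_j(v,x)&=b'(v)-\epsilon\,xc .
\end{aligned}$$
For $k=i,j$, define $\kappa_k:N_k\to A\oplus B$ and $\pi_k^N:A\oplus B\to N_k$ by
$$\begin{aligned}
\kappa_i(x)&=(a(x),\,b(xc)), &\qquad \pi^N_i(u,v)&=a'(u)+b'(v)c^*,\\
\kappa_j(y)&=(a(yc^*),\,b(y)), & \pi^N_j(u,v)&=a'(u)c+b'(v).
\end{aligned}$$
These definitions are symmetric in $i$ and $j$. The components of $\kappa_j$ and $\pi_j$ are, up to sign, paths between $j$ and outer vertices. By Lemma 1(i),
$$\Sigma_i\ \text{ changes neither }\kappa_j\text{ nor }\pi_j. \tag{3}$$

*Step 1: one elimination.* We claim that, for every module $M$,
$$\kappa_j:(\Sigma_j\Sigma_iM)_j\xrightarrow{\ \sim\ }\ker\pi_i^M. \tag{4}$$
Apply Lemma 1(ii) twice. An element $y$ on the left is recorded by $\mathrm{out}_j(y)=(v,x)\in B\oplus(\Sigma_iM)_i$. In turn, $x$ is recorded in $\Sigma_iM$ by $\mathrm{out}_i(x)=(u,m)\in A\oplus M_j$. Here $(u,v)=\kappa_j(y)$. The triples $(u,v,m)$ that occur are exactly the solutions in $M$ of
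$$b'(v)-\epsilon m=0,\qquad a'(u)+\epsilon\,mc^*=0 .$$
The first equation determines $m$. The second then reads $\pi_i^M(u,v)=0$. This proves (4).

*Step 2: the spaces agree.* Let $X=\Sigma_i\Sigma_j\Sigma_iM$ and $Y=\Sigma_j\Sigma_i\Sigma_jM$. We have
$$\kappa_j:X_j\xrightarrow{\ \sim\ }\ker\pi_i^M,\qquad\qquad \kappa_i:X_i\xrightarrow{\ \sim\ }\ker\pi_j^{\Sigma_iM}=\ker\pi_j^M .$$
The first statement is (4) combined with (3). The second is (4) with $i,j$ exchanged and $M$ replaced by $\Sigma_iM$, again combined with (3).

The outcome is symmetric in $i$ and $j$, so it also holds for $Y$. Thus, for $k=i,j$, the map $\kappa_k$ embeds $X_k$ and $Y_k$ in $A\oplus B$ with the same image.

*Step 3: the arrows are forced.* Consider
$$Z=\{(x,y)\in X\oplus Y:\ xp=yp\ \text{ for every path $p$ ending at an outer vertex}\}.$$
This is a submodule, since these paths span a left ideal. At an outer vertex $k$, the space $Z_k$ is the diagonal.

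For $k=i,j$ we claim that
$$Z_k=\{(x,y)\in X_k\oplus Y_k:\ \kappa_k(x)=\kappa_k(y)\}.$$
By symmetry take $k=i$. The components of $\kappa_i$ are the paths from $i$ of the form $h$ or $ch$, where $h$ is an arrow ending at an outer vertex. This gives the inclusion $\subseteq$.

Conversely, a path from $i$ to an outer vertex begins with one of these components or with $cc^*$. The relation $\rho_i=0$ rewrites $cc^*$ as a combination of paths $hh^*$ with $t(h)$ outer. So every such path is a combination of components of $\kappa_i$ followed by paths between outer vertices. The latter act identically on $X$ and $Y$, which gives $\supseteq$.

By Step 2, $Z$ is therefore the graph of a bijection $X\to Y$. This bijection is a module isomorphism because $Z$ is a submodule.

It is also natural. For $f:M\to M'$, the induced maps $X\to X'$ and $Y\to Y'$ both equal $f$ at outer vertices, so they carry $Z$ into $Z'$.

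Finally, suppose no edge joins $i$ and $j$. Take $X=\Sigma_i\Sigma_jM$, $Y=\Sigma_j\Sigma_iM$ and $\kappa_k=\mathrm{out}_k$. By Lemma 1, $\kappa_k$ identifies both $X_k$ and $Y_k$ with the kernel of $\mathrm{in}_k$ for $M$. Every path from $k$ to an outer vertex begins with a component of $\kappa_k$, so Step 3 applies. ∎

## 5. Proof of (c)

We use Tits' word property [BB, Theorem 3.3.1]: any word for $w$ can be turned into any reduced word for $w$ by braid moves and deletions of subwords $s_is_i$. It suffices to show that each operation preserves admissibility and the functor up to isomorphism. For a deletion this follows from (a).

For a braid move, let $(\xi,\zeta)$ be the $i$th and $j$th coordinates of the parameter at which the subword starts. Suppose one edge joins $i$ and $j$. Then
$$s_i(\xi,\zeta)=(-\xi,\ \xi+\zeta),\qquad s_j(\xi,\zeta)=(\xi+\zeta,\ -\zeta). \tag{5}$$
The coordinates tested for admissibility are $\xi,\ \xi+\zeta,\ \zeta$ on one side of the move. On the other side they are the same numbers in reverse order. So admissibility is preserved.

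The two sides together form a hexagon of equivalences. They are isomorphic exactly when a full circuit of the hexagon is isomorphic to the identity. Circuits based at different corners are conjugate, so we may test this at any corner.

Choose the corner where the sum of the two coordinates is largest. By (5), both coordinates there are nonnegative, and hence positive by admissibility. The two routes from this corner to the opposite one are therefore $\Sigma_i\Sigma_j\Sigma_i$ and $\Sigma_j\Sigma_i\Sigma_j$. They are isomorphic by Proposition 3.

If no edge joins $i$ and $j$, the hexagon is replaced by the square with corners $(\pm\xi,\pm\zeta)$. The same argument applies at the corner $(|\xi|,|\zeta|)$. ∎

## 6. Proof of (d)

All schemes are of finite type over $K$. For the statement about varieties, take all schemes below to be reduced; the proof is the same.

Let $R$ be the scheme of $\theta$-semistable representations of $\Lambda$ on $\bigoplus K^{\alpha_k}$, and let $G=\prod GL_{\alpha_k}$. King's moduli space $\mathcal M_{\theta,\alpha}$ is the GIT quotient of $R$ by $G$ [Ki]. In particular it is a categorical quotient: every $G$-invariant morphism from $R$ factors uniquely through it.

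A *family* over a scheme $T$ is a representation of $\Lambda$ in vector bundles on $T$ whose fibres at closed points lie in $\mathcal S_{\theta,\alpha}$. Let $F_{\theta,\alpha}(T)$ be the set of isomorphism classes of families.

For any scheme $V$, natural transformations $F_{\theta,\alpha}\to\operatorname{Hom}(-,V)$ correspond to $G$-invariant morphisms $R\to V$. In one direction, evaluate on the tautological family. In the other, trivialise a family locally and glue. Hence these transformations correspond to morphisms $\mathcal M_{\theta,\alpha}\to V$.

It therefore suffices to show that $\Sigma_i$ induces an isomorphism $F_{\theta,\alpha}\cong F_{s_i\theta,s_i\alpha}$ when $\theta_i>0$. Section 2 applies to the sections of a family over each affine open set.

For a $\theta$-semistable family, $\mathrm{in}_i$ is surjective on fibres by §3, so it is a locally split surjection. For an $s_i\theta$-semistable family, $\mathrm{out}_i$ is injective on fibres, so it is a locally split injection. The kernel and cokernel in Lemma 1(ii) are thus vector bundles, and they commute with base change.

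By (a) and (b), applied to the fibres, $\Sigma_i$ and $\Sigma_i^-$ therefore define natural transformations between the two moduli functors. By Corollary 2 they are mutually inverse. This completes the proof of the Theorem. ∎

## Appendix. Other bimodules

In [SY], part (d) is deduced from a statement about general bimodules (Theorems 1.3 and 5.6). We did not need that statement, but it too has a short proof. Its Ext-vanishing hypothesis can be dropped, while a finiteness hypothesis has to be added.

**Proposition 4.** *Let $\Lambda$ and $\Gamma$ be quotients of path algebras of finite quivers over an algebraically closed field, with rational parameters $\theta$ and $\eta$. Let $L$ be a $(\Gamma,\Lambda)$-bimodule that is finitely presented over $\Lambda$ and finitely generated over $\Gamma$. Suppose $\operatorname{Hom}_\Lambda(L,-)$ and $-\otimes_\Gamma L$ are inverse equivalences between $\mathcal S_{\theta,\alpha}(\Lambda)$ and $\mathcal S_{\eta,\beta}(\Gamma)$. Then they induce inverse isomorphisms of the moduli varieties.*

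*Proof.* On a reduced scheme of finite type, a coherent sheaf with constant fibre dimension at closed points is locally free.

For a family $M$, a presentation of $L$ exhibits $\operatorname{Hom}_\Lambda(L,M)$ as the kernel of a bundle map $M^r\to M^s$. Its kernel on each closed fibre has dimension $\sum\beta_k$. So its cokernel is locally free, and its kernel is a subbundle compatible with base change.

For a family $N$, the sheaf $N\otimes_\Gamma L$ is coherent, commutes with base change, and has constant fibre dimension $\sum\alpha_k$. So it is locally free.

As in §6, both functors now induce morphisms of moduli varieties. These morphisms are inverse on closed points, and hence inverse. ∎

Finite generation over $\Gamma$ holds for $L=I_i$, but it cannot simply be omitted. Take a quiver with an arrow $a:1\to2$, a loop $t$ at $1$, and loops $x,y$ at $2$. Impose the relations
$$ta=ax,\qquad xy=yx,\qquad ax(xy-1)=ay(xy-1)=0 .$$
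Then $L=e_1\Lambda$ is projective, $\Gamma=\operatorname{End}_\Lambda(L)=K[t]$, and $Le_2\cong K[t^{\pm1}]\oplus K[t]/(t)$.

Take $\theta=(-1,1)$ and $\alpha=(1,1)$. The semistable modules are those with $a\ne0$, and their moduli variety is $\{xy=1\}\sqcup\{(0,0)\}$. Since $Le_2/(t-\tau)Le_2$ is one-dimensional for every $\tau\in K$, the two functors give an equivalence with the one-dimensional $K[t]$-modules. The moduli variety of the latter is $\mathbb A^1$, which is connected. So the two varieties are not isomorphic.
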